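\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{move}{Move}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rows}[2]{\begin{pmatrix}#1\\ #2\end{pmatrix}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title{Labeled Rauzy classes and cyclic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A labeled Rauzy diagram covers a reduced one, and Boissy computed the degree of this covering. We give a short proof of his formula, valid for all Rauzy classes, with regular marked points allowed.

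The factor $1/2$ in the formula comes from a determinant. The deck transformations are obtained by sliding letters in a cyclic word, starting from an arbitrary standard permutation. The proof uses neither the classification of Rauzy classes, nor that of the components of strata, nor spin structures.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Rauzy induction \cite{Rauzy} renormalizes interval exchange maps, and the construction of Veech \cite{Veech} turns it into a coding of the Teichm\"uller flow. It divides the irreducible permutations into \emph{Rauzy classes}. If the intervals carry names that are followed during the induction, as in \cite{MMY}, one obtains a \emph{labeled} class. Forgetting the names maps it onto a \emph{reduced} class. The sizes of the reduced classes were found by Delecroix \cite{Delecroix}, and the degree of the forgetful map by Boissy \cite{B:lab}.

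We write $\HH(k_1^{n_1},\dots,k_r^{n_r})$ for the stratum of Abelian differentials with $n_i$ singularities of degree $k_i$. The $k_i\geq 0$ are distinct, degree zero stands for a regular marked point, and the genus $g$ is given by $\sum n_ik_i=2g-2$. The Veech construction attaches to a Rauzy class a connected component $\CC$ of a stratum, together with the degree $k$ of the singularity at the left end of the interval.

\begin{theorem}[Boissy]\label{MT}
Let $R_{lab}$ be a labeled Rauzy class, with reduced class $R$ and data $(\CC,k)$, where $\CC\subset\HH(k_1^{n_1},\dots,k_r^{n_r})$. If $n$ is the number of singularities of degree $k$, then
$$
\frac{|R_{lab}|}{|R|}=\frac{\prod_{i=1}^r n_i!\,(k_i+1)^{n_i}}{n(k+1)}\,\varepsilon ,
$$
with the following values of $\varepsilon$:
\begin{itemize}
\item $\varepsilon=1/g$ if all surfaces in $\CC$ are hyperelliptic and have two zeroes of degree $g-1$, regular marked points being allowed;
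\item $\varepsilon=1/2$ if some surface in $\CC$ is nonhyperelliptic and some $k_i$ is odd;
\item $\varepsilon=1$ otherwise.
\end{itemize}
\end{theorem}

The proof in \cite{B:lab} counts the components of a moduli space of surfaces with marked separatrices. It relies on the description of reduced Rauzy classes in \cite{B:class} and on the Kontsevich--Zorich classification \cite{KZ}. The factor $1/2$ is obtained from the spin parity of an auxiliary surface, and the monodromy is generated on model surfaces built according to the component. Calderon and Salter \cite{CS} later interpreted this parity as a generalized Arf invariant. De~Mourgues \cite{DM2} obtained a monodromy theorem combinatorially, as one statement in an induction that also establishes the classification of Rauzy classes.

The proof below never has to recognize a class from its invariants, so it needs no classification and no model surfaces. The ratio $|R_{lab}|/|R|$ is the order of the group $G$ of relabelings that preserve $R_{lab}$. The letters name the outgoing horizontal separatrices of a surface, and we call $o$ the separatrix along the interval. Turning by $2\pi$ defines a permutation $s$ of the separatrices, with one cycle for each singularity. Let $Z$ be the centralizer of $s$. For $\sigma\in Z$, put
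$$
\chi(\sigma)=\sgn(\sigma)\cdot\sgn(\text{the permutation of the cycles of $s$ induced by $\sigma$}).
$$
We will encode standard permutations by cyclic words, and define a subgroup $H\subset Z$ by means of one operation on these words. A subscript $o$ denotes the stabilizer of $o$. Apart from the hyperelliptic case, which is computed directly, Theorem~\ref{MT} follows from two statements.

\begin{proposition}\label{prop:bounds}
We have $H_o\subset G\subset Z_o\cap\ker\chi$.
\end{proposition}

\begin{theorem}\label{th:H}
Assume that $g\geq2$ and that $\CC$ contains a nonhyperelliptic surface. Then $[Z:H]\leq 2$, and $H=Z$ if all the degrees are even.
\end{theorem}

Several of our tools come from earlier work. The labeling of separatrices and the hyperelliptic invariant are those of \cite{B:lab}, and the three moves of Section~\ref{sec:gen} are discrete versions of its three surgeries. All that we need about them is proved here. The passage from standard permutations to one-cylinder surfaces is classical, see \cite{Zorich,Delecroix}. Our operation on words is a cyclic form of Fickenscher's switch \cite{Fick}. Slides of standard permutations were proposed by Boissy and studied by De~Mourgues \cite{DM3}; when $s$ is an involution they are the usual chord slides \cite{Bene}. The simplification comes from the determinant in Proposition~\ref{prop:det}, and from two minimality arguments, Lemmas~\ref{lem:adj} and~\ref{lem:key}, which make the three moves available in every nonhyperelliptic class.

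%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

This section lists the results on Rauzy induction and translation surfaces that we use. Permutations are composed from right to left, and fixed points count as cycles.

\subsection{Labeled and reduced Rauzy classes}
A \emph{labeled permutation} $\pi$ consists of two rows, top and bottom, each an ordering of an alphabet $\A$ with $d\geq2$ letters. It is always assumed \emph{irreducible}: for $0<j<d$, the first $j$ letters of the two rows form different sets. In a \emph{Rauzy move}, the last letter $w$ of one row is the winner, and the last letter $l$ of the other row is the loser. The loser is moved, in that other row, to the place just after $w$.

By repeating a move, one can rotate at will the part of one row that follows the last letter of the other. In particular the moves are invertible, and the labeled Rauzy classes are their orbits. The first letters $\alpha$ and $\beta$ of the top and bottom rows are constant on a class. By a lemma of Rauzy \cite{Rauzy} (a proof of a few lines is in \cite[\S2.1]{Fick}), every class contains a \emph{standard} permutation, that is, one of the form
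\begin{equation}\label{eq:std}
\pi=\rows{\alpha\ U\ \beta}{\beta\ V\ \alpha}
\end{equation}
for some words $U,V$.

The group $\Sym(\A)$ acts freely on labeled permutations and commutes with the moves. The reduced class $R$ is the image of $R_{lab}$ in the quotient. Let $G$ be the stabilizer of the set $R_{lab}$. For $\pi\in R_{lab}$, we have $\sigma\pi\in R_{lab}$ if and only if $\sigma\in G$. Hence
\begin{equation}\label{eq:G}
|R_{lab}|/|R|=|G|.
\end{equation}
Let $E$ be the alphabet obtained from $\A$ by merging $\alpha$ and $\beta$ into one letter $o$. As $G$ fixes $\alpha$ and $\beta$, we regard it as a group of permutations of $E$ that fix $o$.

\subsection{Suspension data}\label{sec:susp}
A \emph{suspension datum} for $\pi$ is a family of vectors $\zeta_x=(\lambda_x,\tau_x)$, $x\in\A$, with $\lambda_x>0$, such that the sum of the $\tau_x$ over the first $j$ letters, $0<j<d$, is positive for the top row and negative for the bottom row. These data form a nonempty convex set. The Veech construction \cite{Veech,Yoccoz} gives a surface $X(\pi,\zeta)\in\CC$ that depends continuously on $\zeta$. It is made of zippered rectangles, one for each letter, over a horizontal interval $I$. When the two broken lines spelled by the rows bound a polygon, the surface is this polygon with equally labeled sides identified. We use two standard features of the construction.
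\begin{itemize}
\item The sides define a basis $(e_x)_{x\in\A}$ of $H_1(X,\Sigma)$, where $\Sigma$ is the set of singularities, marked points included. The left side of each rectangle contains one singularity.
\item Each Rauzy move is realized, for a suitable $\zeta$, by a step of Rauzy--Veech induction. This step leaves the surface unchanged. It cuts off the right part of the winner's rectangle and stacks it with the loser's rectangle, and it replaces $e_w$ by $e_w-e_l$.
\end{itemize}

Let $\ell_x$ be the horizontal separatrix that starts from the singularity on the left side of the rectangle $x$ and runs to the right in this closed rectangle. Both $\ell_\alpha$ and $\ell_\beta$ run along $I$, and we call this separatrix $\ell_o$. In a step of induction, each rectangle keeps the singularity on its left side, so the $\ell_x$ do not change.

\subsection{Hyperelliptic surfaces}\label{sec:hyp}
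A translation surface of genus $g\geq 2$ is \emph{hyperelliptic} if it has a holomorphic involution with $2g+2$ fixed points. This involution is unique, varies continuously with the surface, and has derivative $-\mathrm{Id}$ in translation charts. The hyperelliptic surfaces in $\HH(2g-2)$ form a connected component of that stratum. So do those in $\HH(g-1,g-1)$ whose zeroes are exchanged by the involution. This is the dimension count by which the hyperelliptic components are defined in \cite[\S2.1]{KZ}; we use nothing else from that paper.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rauzy diagrams and cyclic words}

\subsection{The cylinder of a standard permutation}\label{sec:cyl}
A \emph{cyclic word} on $E$ is a cyclic ordering of $E$, identified with the permutation that sends each letter to the next. Fix $\pi\in R_{lab}$ as in \eqref{eq:std}, and put
$$
t=(o\ U),\qquad b=(o\ V),\qquad s=bt^{-1}.
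$$
Take $\tau_\alpha=1$, $\tau_\beta=-1$ and $\tau_x=0$ for the other letters, and take rationally independent lengths $\lambda_x$. Let $X=X(\pi,\zeta)$.

The diagonal $I$ cuts the polygon into two trapezoids (triangles if $d=2$). Gluing them along $\alpha$ and $\beta$ presents $X$ as a single horizontal cylinder. If we call $o$ the saddle connection $I$, then the top and bottom boundaries of the cylinder, read from left to right, spell $t$ and $b$. The separatrix $\ell_x$ runs along the saddle connection $x$, so $E$ is identified with the set of outgoing horizontal separatrices of $X$.

Starting from $\ell_x$, a clockwise half-turn about the singularity leads to the end of the saddle connection $t^{-1}(x)$, and a second half-turn leads to the beginning of $bt^{-1}(x)$. Thus $s$ is the clockwise turn by $2\pi$, and a singularity of degree $k_i$ gives a cycle of $s$ of length $k_i+1$. The centralizer $Z$ of $s$ in $\Sym(E)$ has order $\prod n_i!(k_i+1)^{n_i}$, and the $Z$-orbit of $o$ has $n(k+1)$ elements. By \eqref{eq:G}, Theorem~\ref{MT} is therefore the equality
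\begin{equation}\label{eq:goal}
|G|=\varepsilon\,|Z_o|.
\end{equation}

\subsection{Exchanges}
We now keep $s$ fixed and let $t$ vary. The letter $b$ always denotes $st$. In a cyclic word, $(x,y]$ is the block that begins just after $x$ and ends with $y$.

\begin{definition}
A cyclic word $t$ is \emph{admissible} if $b=st$ is also a cyclic word. If three distinct letters $x,y,z$ occur in this cyclic order in both $t$ and $b$, the \emph{exchange at $(x,y,z)$} is allowed. It swaps the blocks $(x,y]$ and $(y,z]$ in each of the two words.
\end{definition}

An exchange composes both $t$ and $b$ on the right with the $3$-cycle $(x\,y\,z)$. So it preserves the relation $b=st$, and the new word is admissible. It is undone by the exchange at $(x,z,y)$. We call two admissible words \emph{equivalent} if they are joined by a sequence of exchanges.

The group $Z$ acts on admissible words by relabeling, $t\mapsto\sigma t\sigma^{-1}$, and it permutes the equivalence classes. We define $H\subset Z$ as the stabilizer of the class of the word $(o\ U)$. To prove that $\sigma\in H$, it is enough to find one word $t$ in this class that is equivalent to $\sigma t\sigma^{-1}$.

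\begin{proposition}\label{prop:HG}
We have $H_o\subset G$.
\end{proposition}

\begin{proof}
Every admissible word gives a standard permutation \eqref{eq:std}, by reading $t$ and $b$ from $o$. This commutes with relabeling by $Z_o$. So it suffices to show that an exchange does not change the labeled Rauzy class.

Consider an exchange at $(o,x,y)$. Write $t=(o\,ABC)$ and $b=(o\,A'B'C')$, where $A,A'$ end with $x$ and $B,B'$ end with $y$. Rotate in turn the top row after $\alpha$, the bottom row after $x$, the top row after $y$, and the bottom row after $\beta$:
\begin{multline*}
\rows{\alpha ABC\beta}{\beta A'B'C'\alpha}\to
\rows{\alpha BC\beta A}{\beta A'B'C'\alpha}\to
\rows{\alpha BC\beta A}{\beta A'C'\alpha B'}\\
\to\rows{\alpha BAC\beta}{\beta A'C'\alpha B'}\to
\rows{\alpha BAC\beta}{\beta B'A'C'\alpha}.
\end{multline*}
This path of Rauzy moves, which is the switch of \cite{Fick}, realizes the exchange.

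Now consider an exchange at a triple $(x,y,z)$ that does not contain $o$. Read both words from $o$. After rotating the triple, we may assume that its letters appear as $xyz$ in one word, and as $xyz$ or $yzx$ in the other. The exchange at $(o,y,z)$ is then allowed, and turns $xyz$ into $zxy$ and $yzx$ into $zyx$. The exchange at $(o,z,x)$ is allowed next. Since $(o\,y\,z)(o\,z\,x)=(x\,y\,z)$, we are reduced to the first case.
\end{proof}

\subsection{Marked points and hyperellipticity}
Let $F$ be the set of fixed points of $s$; they correspond to the regular marked points. A bar indicates that the letters of $F$ have been deleted. If $g\geq2$, then $\bar E=E\setminus F$ is nonempty.

\begin{lemma}\label{lem:fix}
If $g=1$, then $H=Z$. If $g\geq2$, then $\bar b=\bar s\,\bar t$, and the groups $\bar Z,\bar H$ defined by $\bar s$ and $\bar t$ satisfy $Z=\bar Z\times\Sym(F)$ and $H\supset\bar H\times\Sym(F)$.
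\end{lemma}

\begin{proof}
A letter $p\in F$ has the same predecessor $u$ in $t$ and in $b$. Once $p$ is deleted, the successors of $u$ are $t(p)$ and $b(p)=s(t(p))$, so the relation $b=st$ persists. Moreover, the exchange at $(u,p,z)$ is allowed for every $z\neq u,p$, and it moves $p$ to the place just after $z$. Hence admissible words that differ only by the positions of the letters of $F$ are equivalent. This settles the case $g=1$, where $F=E$. For $g\geq2$, it remains to note that an exchange of $\bar t$ is induced by the exchange of $t$ at the same triple.
\end{proof}

\begin{lemma}\label{lem:hyp}
Let $g\geq 2$, and let $t,b$ be the words of $X$. If $\bar b\neq\bar t^{-1}$, then $X$ is not hyperelliptic. If $\bar b=\bar t^{-1}$, then all surfaces in $\CC$ are hyperelliptic, and they have either one zero, or two zeroes of degree $g-1$.
\end{lemma}

\begin{proof}
Forget the marked points, and name each horizontal saddle connection by its initial separatrix. The boundaries of the cylinder then spell $\bar t$ and $\bar b$, and the saddle connections have distinct lengths. A hyperelliptic involution acts on the cylinder as a half-turn, and it must map each saddle connection to itself. This forces $\bar b=\bar t^{-1}$.

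Conversely, let $\bar b=\bar t^{-1}$ and $N=|\bar E|$. A half-turn of the cylinder then sends each top side to the bottom side with the same name, and so defines an involution of $X$. It fixes two points inside the cylinder and the midpoints of the $N$ saddle connections. We have $\bar s=\bar t^{-2}$. If $N$ is odd, there is one zero, which is fixed, and $N=2g-1$. If $N$ is even, there are two zeroes of equal degree and $N=2g$; each saddle connection joins one to the other, so they are exchanged. In both cases there are $2g+2$ fixed points, and Section~\ref{sec:hyp} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Topological invariants of relabelings}

In this section we bound $G$ from above. The objects $\pi,\zeta,X,t,b$ are those of Section~\ref{sec:cyl}.

Let $\sigma\in G$. Follow a path of Rauzy moves from $\pi$ to $\sigma\pi$. Before each move, deform the suspension datum so that Rauzy--Veech induction performs this move. At the end, deform it to the relabeled datum $\sigma\zeta$. The final surface is $X$, with the label $\sigma(x)$ written in place of $x$. We have thus described a loop in $\CC$ along which $\ell_{\sigma(x)}$ is carried continuously to $\ell_x$. Transport along the loop gives an orientation-preserving homeomorphism $f$ of $(X,\Sigma)$.

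\begin{proposition}\label{prop:det}
We have $G\subset Z_o\cap\ker\chi$.
\end{proposition}

\begin{proof}
Transport of separatrices commutes with turning by $2\pi$. Hence $\sigma\in Z_o$, and $f$ permutes $\Sigma$ as $\sigma^{-1}$ permutes the cycles of $s$.

We compute the determinant of $f_*$ on $H_1(X,\Sigma)$ in two ways. Let $(e'_x)$ be the basis at the end of the path, transported back to the initial surface. It is obtained from $(e_x)$ by operations $e_w\mapsto e_w-e_l$, which have determinant one. As $f_*e'_{\sigma(x)}=e_x$, we get $\det f_*=\sgn(\sigma)$.

On the other hand, $f$ acts on the exact sequence
$$
0\to H_1(X)\to H_1(X,\Sigma)\to H_0(\Sigma)\to H_0(X)\to0 .
$$
Its action is symplectic on $H_1(X)$ and trivial on $H_0(X)$. So $\det f_*$ is the sign of the permutation of $\Sigma$, and $\chi(\sigma)=1$.
\end{proof}

Propositions~\ref{prop:HG} and~\ref{prop:det} together give Proposition~\ref{prop:bounds}.

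\begin{proposition}\label{prop:hyp}
Assume that $g\geq2$ and $\bar b=\bar t^{-1}$. Then $[Z_o:G]$ equals $1$ if there is one zero, and $g$ if there are two.
\end{proposition}

\begin{proof}
Let $K=\langle\bar t\,\rangle\times\Sym(F)$. Powers of $\bar t$ commute with $\bar s=\bar t^{-2}$ and fix the word $\bar t$, so $K\subset H$ by Lemma~\ref{lem:fix}. Hence $K_o\subset G$.

By Lemma~\ref{lem:hyp}, every surface in $\CC$ is hyperelliptic. The involution followed by a clockwise half-turn permutes the outgoing separatrices at the zeroes, and this operation commutes with transport. On $X$, it sends $\ell_x$ first to the end of the saddle connection $x$, and then to $\ell_{\bar b(x)}$. So the restriction to $\bar E$ of any $\sigma\in G$ commutes with the cycle $\bar b=\bar t^{-1}$, and is a power of it. Thus $G=K_o$.

The groups $K$ and $Z$ have the same orbits in $E$, so $[Z_o:K_o]=[Z:K]=|\bar Z|/|\bar E|$. This equals $(2g-1)/(2g-1)=1$ for one zero, and $2g^2/2g=g$ for two.
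\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Order of the group of relabelings}\label{sec:gen}

Up to the end of Lemma~\ref{lem:key}, $s$ is any permutation \emph{without fixed points} of a finite set, $t$ is an admissible word, and $H$ is the stabilizer of its class in the centralizer $Z$ of $s$. The letter $o$ plays no role. We regard each cycle of $s$ as an element of $Z$.

\subsection{Three elementary moves}
Suppose that $x$ is immediately followed by $y$ in $t$. To \emph{slide} $x$ is to move it to the place just after $s(y)=b(x)$. The result is equivalent to $t$. Indeed, let $u=t^{-1}(x)$. If $u=b(x)$, the word does not change. Otherwise the slide is the exchange at $(u,x,b(x))$, which is allowed because its first two letters are consecutive in $t$ and its last two in $b$.

Write $x_i=s^i(x)$ and $y_i=s^i(y)$. Sliding $x_0$ creates the block $y_1x_0$, and then sliding $y_1$ creates the block $x_1y_1$. We can therefore slide in succession
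\begin{equation}\label{eq:roll}
x_0,\ y_1,\ x_1,\ y_2,\ x_2,\ \dots,
\end{equation}
and each letter of this list lands just after the next one. Let $c$ and $c'$ be the cycles of $s$ through $x$ and $y$, and let $m,m'\geq2$ be their lengths.

\begin{move}\label{move1}
\emph{If $c\neq c'$ and $m=m'$, then some element of $H$ swaps $c$ and $c'$ and fixes all other letters.}

Perform the first $2m-1$ slides of \eqref{eq:roll}. The last one puts $x_{m-1}$ just after $y_0$. Altogether, the block $x_0y_0$ is replaced by $y_0x_{m-1}$, and for $0<i<m$ the letter $y_i$ is replaced by $x_{i-1}$ and the letter $x_i$ by $y_i$. This is the relabeling $x_i\mapsto y_i$, $y_i\mapsto x_{i-1}$ $(i\in\mathbb Z/m\mathbb Z)$, which commutes with $s$.
\end{move}

\begin{move}\label{move2}
\emph{If $c\neq c'$, then $(cc')^{m+m'-1}\in H$.}

The first two slides replace $x_0y_0$ by $y_0$, $y_1$ by $x_0$, and $x_1$ by $x_1y_1$. Follow them by the relabeling $(cc')^{-1}$, which lowers all indices by one. If the block $x_0y_0$ is treated as a single symbol $D$, the total effect is the cyclic substitution
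$$
D\mapsto y_{m'-1}\mapsto\dots\mapsto y_1\mapsto x_{m-1}\mapsto\dots\mapsto x_1\mapsto D .
$$
The new word again contains $D$, so the operation can be repeated. After $m+m'-1$ rounds we are back at $t$. Since each round acts on equivalence classes as $(cc')^{-1}$, the claim follows.
\end{move}

\begin{move}\label{move3}
\emph{If $y=s(x)$ and $m\geq3$, then $c^2\in H$.}

The first two slides, those of $x_0$ and $x_2$, replace $x_0x_1$ by $x_1x_2$ and $x_2$ by $x_0$. Follow them by the relabeling $c^{-1}$. The total effect is to keep the block $x_0x_1$ and to make the cyclic substitution $x_{m-1}\mapsto\dots\mapsto x_2\mapsto x_{m-1}$ of the other $m-2$ letters of $c$. As before, $c^{m-2}=c^{-2}$ lies in $H$.
\end{move}

\subsection{Generating the group}
We now show that the configurations needed for these moves can be reached by exchanges.

\begin{lemma}\label{lem:adj}
Let $c,c'$ be distinct cycles of $s$. In some word equivalent to $t$, a letter of $c$ is immediately followed by a letter of $c'$.
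\end{lemma}

\begin{proof}
Among all words equivalent to $t$, choose a shortest block $xB$ that begins with a letter $x$ of $c$ and ends with a letter of $c'$. By minimality, $B$ contains no letter of $c$. Suppose that $B$ has more than one letter. Its first letter $y$ then lies in neither $c$ nor $c'$.

Let $i\geq1$ be the least index such that $y_i$ lies in $B$; it exists because $y_0$ does. Perform the slides \eqref{eq:roll} up to that of $x_{i-1}$. The letters that move are all outside $B$, and $B$ stays intact until the last slide puts $x_{i-1}$ just after $y_i$. As $y_i$ is not in $c'$, it is not the last letter of $B$. The block from $x_{i-1}$ to this last letter is shorter than $xB$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:key}
Assume that $b\neq t^{-1}$, and let $c$ be a cycle of $s$ of length at least $3$. In some word equivalent to $t$, a letter $x$ of $c$ is immediately followed by $s(x)$.
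\end{lemma}

\begin{proof}
A word with $b=t^{-1}$ allows no exchange, so $b\neq t^{-1}$ holds throughout our class. Choose $t$ in the class and $x$ in $c$ so as to minimize the number $j$ of letters met strictly between $x$ and $v=s(x)$, when $t$ is read from $x$. Suppose that $j\geq1$, and write
$$
t=(w_0\,w_1\cdots w_j\ Y),
$$
where $w_0=x$ and the word $Y$ begins with $v$.

For $0\leq h<i\leq j$ and $z$ in $Y$, an exchange at $(w_h,w_i,z)$ would carry $w_{h+1}\cdots w_i$ past $v$ and decrease $j$. So none of these exchanges is allowed. In other words, if $b$ is read from any letter of $Y$, the letters $w_i$ appear in decreasing order. Therefore
$$
b=(w_j\cdots w_1\,w_0\ Y'),
$$
where $Y'$ is a rearrangement of $Y$. In particular $s^2(x)=s(v)=b(w_j)=w_{j-1}$. Since $c$ has length at least $3$, this gives $j\geq2$.

As $b\neq t^{-1}$, the word $Y'$ is not the reverse of $Y$. So $Y$ contains two consecutive letters $qp$ such that $q$ comes before $p$ in $Y'$. The letter $z=b(q)$ then lies in $Y'$, and $z=s(p)\neq p$. The exchange at $(w_j,q,p)$ is allowed, and gives words $t',b'$ with
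$$
t'=(w_0\,w_1\cdots w_j\ p\ v\cdots),\qquad b'(w_j)=z .
$$
Now the exchange at $(w_0,w_j,z)$ is allowed: the order is right in $t'$ because $z$ is none of the $w_i$, and in $b'$ because $z$ immediately follows $w_j$. Since $z\neq p$, the block $(w_j,z]$ of $t'$ begins with $pv$, and the exchange produces a word $(w_0\ p\ v\cdots)$. Only one letter now separates $x$ from $v$. As $j\geq2$, this contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:H}]
By Lemma~\ref{lem:hyp}, we have $\bar b\neq\bar t^{-1}$. By Lemma~\ref{lem:fix}, we may delete the fixed points of $s$, and then the results of this section apply.

Let $T\subset Z$ be the abelian group generated by the cycles of $s$. The quotient $Z/T$ is the group of length-preserving permutations of these cycles. By Lemma~\ref{lem:adj} and Move~\ref{move1}, the image of $H$ in $Z/T$ contains all its transpositions. Hence $Z=HT$, and $[Z:H]=[T:T\cap H]$.

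For every cycle $c$ we have $c^2\in H$. This is trivial in length $2$, and follows from Lemma~\ref{lem:key} and Move~\ref{move3} otherwise. In particular, $H$ contains the cycles of odd length. If $c,c'$ are distinct cycles of even length, then Lemma~\ref{lem:adj} and Move~\ref{move2} show that $H$ contains an odd power of $cc'$, and hence $cc'$ itself. So $T/(T\cap H)$ has order at most two, and it is trivial if all cycles have odd length, that is, if all degrees are even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
We check \eqref{eq:goal}. By Proposition~\ref{prop:bounds},
$$
[Z_o:G]\leq[Z_o:H_o]\leq[Z:H].
$$
If $g=1$, then $H=Z$ by Lemma~\ref{lem:fix}, and $\varepsilon=1$. If $g\geq2$ and all surfaces in $\CC$ are hyperelliptic, then Lemma~\ref{lem:hyp} and Proposition~\ref{prop:hyp} give the result.

In the remaining case, Theorem~\ref{th:H} applies. If all degrees are even, it gives $G=Z_o$. Otherwise it gives $[Z_o:G]\leq2$. The degrees add up to $2g-2$, so at least two singularities have odd degree, and $s$ has a cycle $c$ of even length that does not contain $o$. Then $c\in Z_o$ and $\chi(c)=-1$. Hence $c\notin G$, and $[Z_o:G]=2$.
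\end{proof}

\begin{remark}
The proof shows that $G=Z_o\cap\ker\chi$ for every nonhyperelliptic class. An equivalent description of $G$ was deduced in \cite{B:aut} from the results of \cite{B:lab}.
\end{remark}

\begin{example}
Let $\pi=\left(\begin{smallmatrix}1&2&3&4&5&6&7&8&9\\ 9&4&3&2&5&8&7&6&1\end{smallmatrix}\right)$. Then
$$
t=(o\,2\,3\,4\,5\,6\,7\,8),\qquad b=(o\,4\,3\,2\,5\,8\,7\,6),\qquad s=(o\,7)(2\,4)(3\,5)(6\,8),
$$
so the stratum is $\HH(1^4)$. Think of the last three cycles as the pairs of opposite faces of a cube. Then $Z_o$ is the symmetry group of the cube, and $\chi$ is the determinant. Move~\ref{move1}, applied to the blocks $23$ and $56$, gives the quarter-turns $(2\,3\,4\,5)$ and $(5\,6\,3\,8)$. They generate the rotation group, of order $24$. This agrees with the class sizes $30120$ and $1255$ reported in \cite{B:lab}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bene} A.~J. Bene, \emph{A chord diagrammatic presentation of the mapping class group of a once bordered surface}, Geom. Dedicata 144 (2010); arXiv:0802.2747.

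\bibitem{B:class} C.~Boissy, \emph{Classification of Rauzy classes in the moduli space of Abelian and quadratic differentials}, Discrete Contin. Dyn. Syst. 32 (2012), 3433--3457.

\bibitem{B:lab} C.~Boissy, \emph{Labeled Rauzy classes and framed translation surfaces}, Ann. Inst. Fourier 63 (2013), 547--572, and 65 (2015), 905--932; arXiv:1010.5719.

\bibitem{B:aut} C.~Boissy, \emph{The automorphism group of Rauzy diagrams}, Groups Geom. Dyn. 17 (2023), 1133--1147.

\bibitem{CS} A.~Calderon and N.~Salter, \emph{Framed mapping class groups and the monodromy of strata of Abelian differentials}, J. Eur. Math. Soc. 25 (2023); arXiv:2002.02472.

\bibitem{Delecroix} V.~Delecroix, \emph{Cardinality of Rauzy classes}, Ann. Inst. Fourier 63 (2013), 1651--1715.

\bibitem{DM2} Q.~De Mourgues, \emph{A combinatorial approach to Rauzy-type dynamics II: the labelling method and a second proof of the KZB classification theorem}, arXiv:1801.05973.

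\bibitem{DM3} Q.~De Mourgues, \emph{A combinatorial approach to Rauzy-type dynamics III: the sliding dynamics, diameter and algorithm}, arXiv:1804.09709.

\bibitem{Fick} J.~Fickenscher, \emph{A combinatorial proof of the Kontsevich--Zorich--Boissy classification of Rauzy classes}, Discrete Contin. Dyn. Syst. 36 (2016); arXiv:1212.6742.

\bibitem{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

\bibitem{MMY} S.~Marmi, P.~Moussa and J.-C. Yoccoz, \emph{The cohomological equation for Roth-type interval exchange maps}, J. Amer. Math. Soc. 18 (2005), 823--872.

\bibitem{Rauzy} G.~Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith. 34 (1979), 315--328.

\bibitem{Veech} W.~A. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982), 201--242.

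\bibitem{Yoccoz} J.-C. Yoccoz, \emph{Interval exchange maps and translation surfaces}, in: Homogeneous flows, moduli spaces and arithmetic, Clay Math. Proc. 10, Amer. Math. Soc., 2010, 1--69.

\bibitem{Zorich} A.~Zorich, \emph{Explicit Jenkins--Strebel representatives of all strata of Abelian and quadratic differentials}, J. Mod. Dyn. 2 (2008), 139--185.

\end{thebibliography}

\end{document}
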